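\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ind}{\mathbf{1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\SR}{\overline{\mathcal{R}}}
\newcommand{\Seg}{\Sigma^{\star}(\mu)}

\title{\textbf{A Short Proof of the Characterization of\\
Redistributive Market Segmentations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Augias, Ghersengorin and Barreto that
identifies optimal redistributive segmentations with saturated ones. For each
saturated segmentation, we (i) write down a strictly redistributive welfare
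function, and (ii) show that the segmentation maximizes it by adding up the
seller's obedience constraints. The argument needs neither a separation theorem
nor an analysis of sequences of transfers.
\end{abstract}

\section{Introduction}

The way a market is segmented determines which consumers obtain discounts. A
designer who cares most about poorer consumers would like to place them in the
cheapest segments, but he is limited by the seller's freedom to raise her price
in any segment. Which segmentations might such a designer choose?

\citet{AGB}, henceforth AGB, answer this question in their main theorem. The
optimal segmentations are the \emph{saturated} ones, in which a particular
pattern of the seller's incentive constraints binds. One direction is a
perturbation argument: if saturation fails, moving a few buyers raises welfare.
The difficult direction is the converse. Saturation blocks each simple
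reallocation taken alone, but one reallocation could repair the incentives that
another has broken.

AGB overcome this difficulty in four stages. They show by cone duality that
unanimous welfare improvements are sums of simple transfers. They then find the
extremal rays of the cone of transfers. Next, an induction with several cases
follows a violated constraint through the segments, ruling out every sum of
transfers. Finally, a separating hyperplane supplies a welfare function.

This paper replaces the four stages with one formula. Given a saturated
segmentation, we attach an elementary objective to each pair formed by a price
and a higher type. A one-line identity shows that the segmentation maximizes all
these objectives at once. A weighted sum of them, together with one indicator
function, is the welfare function we need.

That function is \emph{strictly} redistributive, so we obtain somewhat more than
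AGB's formal statement (Theorem~\ref{thm:main}). Their description of the
maximal elements of the redistributive order, on which their proof rests,
becomes a short consequence (Corollary~\ref{cor:max}).

\paragraph{Related Literature.}
The information design approach to price discrimination is due to \citet{BBM}.
\citet{DS} and \citet{BMSW} study how information divides welfare among
heterogeneous agents. The closest work is AGB, which contains the only earlier
proof of the theorem that we know of. The model, the notion of saturation and
the two perturbations behind Lemma~\ref{lem:improve} are theirs; we reprove that
lemma to keep the paper self-contained. Our contribution is the proof of the
converse.

That proof draws on two familiar ideas. Certifying optimality with multipliers
on obedience constraints is standard in persuasion \citep{Kolotilin,KCW}.
Indicators of quadrants are the usual building blocks of bivariate supermodular
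functions \citep{Tchen}. AGB rely instead on the description of supermodular
dominance by elementary transfers, following \citet{Muller} and \citet{MS}. No
result from any of these papers is needed below.

\section{Model}

\paragraph{Primitives.}
We work in AGB's setting. A monopolist (she) with zero cost faces a unit mass of
buyers, each of whom wants one unit. A buyer's type is his willingness to pay,
an element of $\Theta=\{\theta_1,\dots,\theta_K\}$, where
$0\le\theta_1<\dots<\theta_K$. Types have distribution $\mu$, which has full
support and is fixed throughout. Prices lie in $P=\Theta$, and trade occurs on
$\Omega=\{(\theta,p)\in\Theta\times P:\theta\ge p\}$.

\paragraph{Efficient segmentations.}
Let $\sigma(\theta,p)\ge0$ be the mass of type $\theta$ placed in the segment
whose recommended price is $p$, called segment $p$. Charging $q$ in that segment
earns
\[
  \pi_\sigma(p,q)=q\sum_{\theta\ge q}\sigma(\theta,p).
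\]
The set $\Seg$ of \emph{efficient segmentations} consists of the distributions
$\sigma$ on $\Omega$ that have type marginal $\mu$ and are obedient:
\begin{equation}\label{eq:ob}
  \pi_\sigma(p,q)\le\pi_\sigma(p,p)\qquad\text{for all }p,q\in P.\tag{Ob}
\end{equation}
This set is compact, and it contains the segmentation that separates all types.
Write $\sigma_P(p)$ for the size of segment $p$. Everyone in the segment buys at
$p$, so $\pi_\sigma(p,p)=p\,\sigma_P(p)$ and \eqref{eq:ob} is automatic for
$q\le p$.

\paragraph{Optimal prices.}
A price $q$ is \emph{optimal in segment $p$} if
$\pi_\sigma(p,q)=\pi_\sigma(p,p)$. We use two simple facts.
\begin{itemize}
\item[(F1)] In a segment with zero profit, such as an empty one, every price is
optimal.
\item[(F2)] In a segment with positive profit, every optimal price is a type
present in the segment. Otherwise the seller could raise that price to the next
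type present without losing a sale.
\end{itemize}

\paragraph{Redistributive welfare functions.}
A function $w\colon\Theta\times P\to\mathbb{R}_+$ that vanishes outside $\Omega$
is \emph{redistributive} if
\begin{align}
  w(\theta,p)&\ge w(\theta,p')
    &&\text{for }\theta\ge p'>p,\label{eq:M}\tag{M}\\
  w(\theta,p)-w(\theta,p')&\ge w(\theta',p)-w(\theta',p')
    &&\text{for }\theta'>\theta\ge p'>p.\label{eq:R}\tag{R}
\end{align}
Thus discounts are valuable, and more so when they go to lower types. The
function is \emph{strictly redistributive} if all the inequalities in
\eqref{eq:M} and \eqref{eq:R} are strict. The two classes are denoted by $\R$
and $\SR$. For instance,
$w_0(\theta,p)=e^{-\theta}(\theta-p)\Ind_{\theta\ge p}$ belongs to $\SR$.

\paragraph{Segmentation design.}
Let $\langle w,\sigma\rangle=\sum_{\Omega}w(\theta,p)\,\sigma(\theta,p)$. We call
$\sigma$ \emph{$w$-optimal} if it maximizes $\langle w,\cdot\rangle$ over
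$\Seg$. This is AGB's problem $(\mathrm{P}^\star_{w,\mu})$.

\section{An Illustrative Example}\label{sec:example}

The method can be seen in AGB's three-type market, with $\Theta=\{1,2,3\}$ and
$\mu=(0.3,0.4,0.3)$. For $x\in[4/15,3/10]$, define $\sigma_x$ by
\[
\begin{array}{c|ccc}
 & \theta=1 & \theta=2 & \theta=3\\ \hline
p=3 & 0 & 0 & 3x-0.8\\
p=2 & 0 & 0.4-x & 0.8-2x\\
p=1 & 0.3 & x & 0.3-x
\end{array}
\]
Prices $1$ and $2$ are optimal in segment $1$, and prices $2$ and $3$ are
optimal in segment $2$. We look for an objective that $\sigma_x$ maximizes.

Take any efficient segmentation $\tau$. The seller keeps price $1$ rather than
$2$ only if type $1$ makes up at least half of segment $1$. She keeps price $2$
rather than $3$ only if type $2$ makes up at least a third of segment $2$. Low
types are in limited supply, so
\[
  \tfrac12\tau_P(1)\le0.3,\qquad \tau(2,1)+\tfrac13\tau_P(2)\le0.4 .
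\]
Both bounds are attained by $\sigma_x$, which therefore maximizes any positive
combination of their left-hand sides. With coefficients $4$ and $3$, this
combination equals
\[
  1+4\tau(2,1)+2\tau(3,1)+\tau(3,2).
\]
Up to a constant, this is consumer surplus with weight $4$ on type $2$ and
weight $1$ on type $3$, a strictly redistributive objective. The general proof
finds bounds of the same kind for every saturated segmentation.

\section{Saturation and Optimality}

We first state the characterization and explain the idea behind it. We then
prove it and discuss its connection with stochastic orders.

\subsection{Characterization of Optimal Segmentations}

\begin{definition}[Saturation, AGB]\label{def:sat}
Let $\sigma\in\Seg$, and let $\bar p$ be the price of its highest nonempty
segment. Then $\sigma$ is \emph{saturated} if:
\begin{itemize}
\item[(a)] each nonempty segment $p<\bar p$ has an optimal price strictly above
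$p$;
\item[(b)] whenever $\sigma(\theta,p)>0$, the price $\theta$ is optimal in each
segment $p'$ with $p<p'\le\theta$.
\end{itemize}
\end{definition}

AGB impose (b) on nonempty segments $p'$ only. By (F1), this is the same
condition.

\begin{theorem}\label{thm:main}
For every market $\mu$:
\begin{itemize}
\item[(i)] Each $w\in\R$ has a saturated $w$-optimal segmentation. If $w\in\SR$,
all $w$-optimal segmentations are saturated.
\item[(ii)] Each saturated segmentation is $w$-optimal for some nonzero
$w\in\SR$.
\end{itemize}
\end{theorem}

This is AGB's Theorem~1, except that their claim (ii) asks only for a nonzero
$w\in\R$. Read literally, that requirement is met by the indicator
$\Ind_\Omega$, under which all efficient segmentations tie. Asking for $w\in\SR$
excludes such ties and gives the exact equivalence that AGB describe in their
Section~3: a segmentation is saturated if and only if it is optimal for some
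strictly redistributive welfare function.

\subsubsection{Intuitive Explanation of Theorem~\ref{thm:main}}

Fix prices $\theta_i<r$. In a segment $p<r$, the seller refrains from charging
$r$ only if a share of at least $1-p/r$ of the buyers have types below $r$. Think
of these types as a scarce resource. Each unit of it placed in a segment cheaper
than $\theta_i$ is unavailable for holding down the price in the segments from
$\theta_i$ upward. This yields a budget constraint that every efficient
segmentation satisfies.

Condition (b) says that a saturated segmentation exhausts many of these budgets,
and so maximizes the corresponding expenditures. Each expenditure rewards
sending low types to cheap segments, which gives \eqref{eq:R}. Condition (a)
ensures that the expenditures can be weighted so that \eqref{eq:M} holds as
well.

\subsubsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Claim (i).}
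We use AGB's two perturbations, which are verified in
Appendix~\ref{app:improve}.

\begin{lemma}[AGB]\label{lem:improve}
If $\sigma\in\Seg$ is not saturated, there is $\tau\in\Seg$ such that
$\langle w,\tau\rangle\ge\langle w,\sigma\rangle$ for all $w\in\R$, with strict
inequality for all $w\in\SR$.
\end{lemma}

The second sentence of claim (i) follows at once. For the first, choose among
the $w$-optimal segmentations one that maximizes $\langle w_0,\cdot\rangle$. It
exists by compactness, and it is saturated by Lemma~\ref{lem:improve}.

\paragraph{Claim (ii).}
Fix a saturated $\sigma$. For $1\le i<k\le K$, let $r_{ik}$ be the lowest price
$r\ge\theta_k$ that is optimal, under $\sigma$, in every segment $p$ with
$\theta_i\le p<r$. If there is no such price, put $r_{ik}=\infty$, with the
convention $p/\infty=0$. Define on $\Omega$
\[
  \phi_{ik}(\theta,p)=
  \begin{cases}
    \Ind_{\theta<\theta_k} & \text{if }p<\theta_i,\\[2pt]
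    \max\{1-p/r_{ik},\,0\} & \text{if }p\ge\theta_i.
  \end{cases}
\]
These functions take values in $[0,1]$. Choose $\varepsilon>0$ such that
$K\varepsilon<(\theta_{j+1}-\theta_j)/\theta_K$ for all $j<K$. Our welfare
function is zero outside $\Omega$, and on $\Omega$ it is
\begin{equation}\label{eq:w}
  w(\theta,p)=\Ind_{p\le\bar p}
  +\sum_{1\le i<k\le K}\varepsilon^{i}\,\phi_{ik}(\theta,p).
\end{equation}
It is nonnegative and nonzero. The next two lemmas complete the proof.

\begin{lemma}\label{lem:opt}
The segmentation $\sigma$ is $w$-optimal.
\end{lemma}

\begin{proof}
We show that $\sigma$ maximizes each term of \eqref{eq:w}. This is clear for
$\Ind_{p\le\bar p}$, which equals $1$ on the support of $\sigma$. Fix $i<k$ and
write $r=r_{ik}$. On $\Omega$,
\begin{equation}\label{eq:identity}
  \phi_{ik}(\theta,p)=\Ind_{\theta<r}
  +\Ind_{\theta_i\le p<r}\Bigl(\Ind_{\theta\ge r}-\frac pr\Bigr)
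  -\Ind_{p<\theta_i}\,\Ind_{\theta_k\le\theta<r}.
\end{equation}
Indeed, the right-hand side is $\Ind_{\theta<\theta_k}$ if $p<\theta_i$, is
$1-p/r$ if $\theta_i\le p<r$, and is $0$ if $p\ge r$, since then $\theta\ge r$.
Summing \eqref{eq:identity} against any $\tau\in\Seg$ gives
\begin{equation}\label{eq:budget}
  \langle\phi_{ik},\tau\rangle=\sum_{\theta<r}\mu(\theta)
  -\sum_{\theta_i\le p<r}\frac{\pi_\tau(p,p)-\pi_\tau(p,r)}{r}
  -\sum_{\substack{p<\theta_i\\ \theta_k\le\theta<r}}\tau(\theta,p),
\end{equation}
where the second sum is absent if $r=\infty$.

The first sum does not depend on $\tau$. The second is nonnegative by
\eqref{eq:ob}, and the third is nonnegative too. Both vanish at $\tau=\sigma$.
For the second, this is the definition of $r$. For the third, suppose that
$\sigma(\theta,p)>0$ with $p<\theta_i$ and $\theta\ge\theta_k$. By (b), the price
$\theta$ is optimal in every segment in $[\theta_i,\theta)$, so $r\le\theta$.
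\end{proof}

\begin{lemma}\label{lem:strict}
The function $w$ is strictly redistributive.
\end{lemma}

\begin{proof}
\emph{Condition \eqref{eq:R}.} Each $\phi_{ik}$ equals
$\Ind_{\theta<\theta_k}\Ind_{p<\theta_i}$ plus a function of $p$ alone. Hence,
for $\theta'>\theta\ge p'>p$, the left-hand side of \eqref{eq:R} exceeds the
right-hand side by
\[
  \sum_{i<k}\varepsilon^i\,
  \Ind_{\theta<\theta_k\le\theta'}\,\Ind_{p<\theta_i\le p'}.
\]
This is positive because of the term with $\theta_i=p'$ and $\theta_k=\theta'$.

\emph{Condition \eqref{eq:M}.} Fix a type $\theta\ge\theta_{j+1}$ and raise the
price from $\theta_j$ to $\theta_{j+1}$. The only terms of \eqref{eq:w} that can
increase are those with $i=j+1$, and together they increase by at most
$K\varepsilon^{j+1}$. It is enough to find another term that falls by more.

If $\theta_j=\bar p$, the term $\Ind_{p\le\bar p}$ falls by
$1>K\varepsilon^{j+1}$.

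If $\theta_j\ne\bar p$, then $r=r_{j,j+1}$ is finite. To see this, note that if
segment $\theta_j$ earns zero profit, then $r=\theta_{j+1}$ by (F1). Otherwise
(a) provides an optimal price $q>\theta_j$ in that segment. Type $q$ is present
there by (F2), so (b) makes $q$ optimal in every segment in $(\theta_j,q]$, and
$r\le q$. In both cases $\theta_{j+1}\le r\le\theta_K$, so the term
$\varepsilon^j\phi_{j,j+1}$ falls by
\[
  \varepsilon^j\,\frac{\theta_{j+1}-\theta_j}{r}
  \ge\varepsilon^j\,\frac{\theta_{j+1}-\theta_j}{\theta_K}
  >K\varepsilon^{j+1}.\qedhere
\]
\end{proof}

\subsection{Discussion}

\subsubsection{The Redistributive Order}

AGB write $\tau\succsim_\R\sigma$ if
$\langle v,\tau\rangle\ge\langle v,\sigma\rangle$ for all $v\in\R$. The hardest
part of their proof is their Lemma~3, which identifies the maximal elements of
this order. It follows from Theorem~\ref{thm:main}.

\begin{corollary}[AGB]\label{cor:max}
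An efficient segmentation is $\succsim_\R$-maximal if and only if it is
saturated.
\end{corollary}

\begin{proof}
A segmentation that is not saturated is strictly dominated, by
Lemma~\ref{lem:improve}. Now let $\sigma$ be saturated, take $w$ from
\eqref{eq:w}, and suppose that $\tau\in\Seg$ satisfies $\tau\succsim_\R\sigma$.
For any $v\in\R$, strictness of $w$ implies that $w+\Ind_\Omega-\eta v\in\R$ for
small $\eta>0$. Since $\sigma$ is $w$-optimal,
\[
  0\le\langle w+\Ind_\Omega-\eta v,\,\tau-\sigma\rangle
  \le-\eta\langle v,\tau-\sigma\rangle .
\]
Hence $\sigma\succsim_\R\tau$, so $\tau$ does not strictly dominate $\sigma$.
\end{proof}

Claim (ii) cannot be strengthened to make $\sigma$ the \emph{unique} optimum. The
saturated segmentations $\sigma_x$ of Section~\ref{sec:example} form a line
segment, and its interior points do not uniquely maximize any linear
objective.\footnote{The separation step in AGB's Appendix~C.1 is displayed with
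strict inequalities, which would imply uniqueness. The example shows that those
inequalities can fail. Theorem~\ref{thm:main} confirms that the conclusion drawn
from them is correct.}

\subsubsection{Link to the Fr\'echet--Hoeffding Bound}

With $r=r_{ik}$, equation \eqref{eq:budget} shows that every $\tau\in\Seg$
satisfies
\[
  \tau\{\theta<\theta_k,\ p<\theta_i\}
  \le\mu\{\theta<r\}-\sum_{\theta_i\le p<r}\Bigl(1-\frac pr\Bigr)\tau_P(p),
\]
with equality at $\tau=\sigma$. For $r=\infty$, this is the Fr\'echet--Hoeffding
bound of a joint distribution function by its price marginal. For $r=\theta_k$,
it is the bound by the type marginal, tightened by obedience. Among couplings of
two given marginals, the comonotone one attains the classical upper bound at
every point, and so maximizes all supermodular objectives \citep{Tchen}. A
saturated segmentation likewise attains a bound at every pair $i<k$, once the
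seller's incentives are taken into account.

\section{Concluding Remarks}

Saturation can be read as the complementary slackness condition of an explicit
welfare function. The two parts of its definition play separate roles: (b) makes
the segmentation optimal for \eqref{eq:w}, and (a), together with (b), makes that
function decreasing in the price. The function depends on the segmentation only
through its highest price and the list of obedience constraints that bind.
Saturated segmentations that share these features are therefore optimal for one
and the same strictly redistributive designer.

\appendix

\section{Proof of Lemma~\ref{lem:improve}}\label{app:improve}

The two moves below are the downward and redistributive transfers of AGB's
Appendix~C.2. Each preserves the type marginal and keeps all buyers in $\Omega$.
We therefore only check obedience against prices above the recommended one.
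Throughout, $\delta>0$ is small.

\emph{Suppose that (a) fails} in a segment $p<\bar p$. Let $\theta$ be the
highest type in segment $\bar p$, and move a mass $\delta$ of this type to
segment $p$. In segment $p$, the constraints for all prices above $p$ were slack,
so they still hold. In segment $\bar p$, the profit from each price
$q\in[\bar p,\theta]$ falls by $q\delta$, which is smallest at $q=\bar p$, and
prices above $\theta$ still earn nothing. Obedience is thus preserved. Welfare
changes by
\[
  \delta\bigl[w(\theta,p)-w(\theta,\bar p)\bigr].
\]
By \eqref{eq:M}, this is nonnegative for $w\in\R$ and positive for $w\in\SR$.

\emph{Suppose that (b) fails}: $\sigma(\theta',p)>0$, but $\theta'$ is not
optimal in some segment $p'$ with $p<p'\le\theta'$. Then $p'<\theta'$, and by
(F1) and (F2) type $p'$ is present in segment $p'$. Let $\theta\ge p'$ be the
highest type strictly below $\theta'$ in that segment. Exchange a mass $\delta$
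of type $\theta$ in segment $p'$ for a mass $\delta$ of type $\theta'$ in segment
$p$. Segment sizes do not change, so neither do the profits from the recommended
prices. In segment $p$, demand does not rise at any price. In segment $p'$, it
rises only at prices $q\in(\theta,\theta']$. That segment had no type strictly
between $\theta$ and $\theta'$, so for those prices
\[
  \pi_\sigma(p',q)\le\pi_\sigma(p',\theta')<\pi_\sigma(p',p').
\]
Obedience is again preserved. Welfare changes by
\[
  \delta\bigl[w(\theta,p)-w(\theta,p')-w(\theta',p)+w(\theta',p')\bigr].
\]
By \eqref{eq:R}, this is nonnegative for $w\in\R$ and positive for $w\in\SR$.
\qed

\end{document}
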